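# A short proof of the Riordan–Warnke convergence theorem for Achlioptas processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riordan and Warnke proved that a merging, well-behaved Achlioptas process converges, with a continuously growing giant component, whenever its differential equations have a unique solution. Their proof depends on their earlier multi-scale analysis of the phase transition. We give a short proof of the full theorem that uses no earlier result on random graphs. The multi-scale analysis is replaced by two one-step inequalities and an application of Fatou's lemma.

## 1. The theorem

Fix $\ell\ge2$. Write $\mathbb N=\{1,2,\dots\}$ and $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$. The following definitions are those of [8].

An *$\ell$-vertex rule* gives, for each $n$, a sequence of graphs $(G_m)_{m\ge0}$ on $[n]$, adapted to a filtration $(\mathcal F_m)$, where $G_0$ has no edges. To form $G_{m+1}$, we draw a uniform *sample* $\mathbf v=(v_1,\dots,v_\ell)\in[n]^\ell$, which is $\mathcal F_{m+1}$-measurable and independent of $\mathcal F_m$. The rule then adds some set of edges between the sampled vertices. It must add at least one edge if they lie in $\ell$ distinct components.

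Let $N_k(m)$ and $N_{>k}(m)$ be the numbers of vertices of $G_m$ in components of size $k$ and of size greater than $k$. Let $L(m)$ be the size of a largest component. Non-integer step numbers are rounded down, so that $L(tn)$ means $L(\lfloor tn\rfloor)$.

The rule is *merging* if, given $\mathcal F_m$, any two distinct components of size at least $\varepsilon n$ are joined in the next step with probability at least $\varepsilon^\ell$.

The rule is *well behaved* if there are functions $d_k:\overline{\mathbb N}^{\,\ell}\to\mathbb R$ and $g:\mathbb N\to\mathbb N$ with the following property.

> **(W)** Let $S\ge k$ and $I\subseteq[\ell]$, where $I$ may be empty. Suppose that the $v_j$ with $j\in I$ lie in one component of size greater than $g(S)$, and that the other $v_j$ lie in distinct components of sizes $c_j\le S$. Put $c_j=\infty$ for $j\in I$. Then
> $$\mathbb E\big(N_k(m+1)-N_k(m)\mid\mathcal F_m,\mathbf v\big)=d_k(c_1,\dots,c_\ell).$$

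The associated system of differential equations is
$$
\rho_k'(t)=\sum_{\mathbf c\in\overline{\mathbb N}^{\,\ell}}d_k(\mathbf c)\prod_{j=1}^\ell\rho_{c_j}(t),
\qquad \rho_k(0)=\mathbf 1_{\{k=1\}}\qquad(k\in\mathbb N).
\tag{1}
$$
Here we require $\rho_k\ge0$ and $\rho_\infty:=1-\sum_{k\in\mathbb N}\rho_k\ge0$. The equations must hold at every $t$, with right derivatives at $0$.

**Theorem** (Riordan and Warnke [8, Theorem 1]). *Consider a merging, well-behaved $\ell$-vertex rule for which (1) has a unique solution $(\hat\rho_k)_{k\ge1}$ on $[0,\infty)$. Then $\hat\rho_\infty=1-\sum_{k\ge 1}\hat\rho_k$ is continuous and nondecreasing. Moreover, for all $k\in\mathbb N$ and $t\ge0$,*
$$
\frac{N_k(tn)}n\xrightarrow{\ \mathrm p\ }\hat\rho_k(t)
\qquad\text{and}\qquad
\frac{L(tn)}n\xrightarrow{\ \mathrm p\ }\hat\rho_\infty(t).
$$

The two limits are called *local* and *global* convergence, respectively.

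## 2. Previous work and what is new

Spencer and Wormald [9] proved local convergence for bounded-size rules. Riordan and Warnke [6] proved that, for merging rules, local convergence implies global convergence with a continuous limit. This is still the result quoted for that step, for example in [3]. For general size rules, convergence is known up to the time at which the susceptibility diverges [7].

The only proof of the theorem above that I know is the original one in [8]. It has three parts. (Result numbers refer to the arXiv versions.)

1. It invokes [6, Theorem 2]: for each $\varepsilon>0$ there is a $K$ such that, with high probability, $N_{>K}(m)<L(m)+\varepsilon n$ for all $m$. That theorem rests on a sprinkling lemma, a concentration lemma for surviving components, and a pigeonhole argument over the size scales $1,B,B^2,\dots$.
2. Using this, it estimates the drift of $N_k$ uniformly over short time windows, by truncation and coupling. It deduces that subsequential limits solve (1) [8, Lemmas 4 and 5, Claim 6].
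3. It obtains global convergence and continuity from [6, Theorem 3], whose proof needs a further sprinkling argument and a theorem excluding jumps of $L$.

**What is new** is the proof. Parts 1 and 3 are both replaced by one short computation with the limit functions (Step 2 below), which identifies the size of the giant and proves its continuity at the same time. Because this comes first, part 2 reduces to finding the limit of the drift at a single fixed time. There is no sprinkling, no pigeonholing over scales and no hierarchy of constants. The only concentration estimate is one application of the Azuma–Hoeffding inequality.

Several ideas are borrowed. The use of martingales and subsequential limits follows [8], and is standard for coagulation processes [5]. The two inequalities in the Lemma express the two observations behind [6]: components larger than $k$ merge in time of order $1/k$, and components of size $k$ survive for time of order $1/k$. The case distinction in its proof is a one-step version of that in [6, Lemma 6]. The test function $\min(x,k)$ and time-integrated tail bounds come from the theory of gelation; see [1] and especially [2, Lemma 4.3].

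Besides the Borel–Cantelli lemma, Fatou's lemma and dominated convergence, we use three textbook facts (see, e.g., [4]).

* **Azuma–Hoeffding.** If $M$ is a martingale with $M(0)=0$ and increments bounded by $b$ in absolute value, then $\mathbb P(|M(m)|\ge x)\le2e^{-x^2/(2mb^2)}$.
* **Helly.** Every sequence of nondecreasing functions $[0,\infty)\to[0,1]$ has a subsequence that converges at every point.
* **Scheffé.** If probability distributions on a countable set converge pointwise to a probability distribution, then they converge in the norm $\|\cdot\|_1$.

## 3. Two one-step inequalities

For a statistic $X$ of the graph, let
$$DX(m)=\mathbb E\big(X(m+1)-X(m)\mid\mathcal F_m\big)$$
be its drift. Summing over the components $C$ of $G_m$, define
$$\Psi_k(m)=\sum_C\min(|C|,k)\in[0,n].$$
We write $x_+=\max(x,0)$.

**Lemma.** *For a merging rule, $N_k$ and $\Psi_k$ change by at most $\ell k$ in each step, and*
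$$
DN_k\ge-\ell k\,\frac{N_k}{n},
\qquad
-D\Psi_k\ge k\left(\frac{(N_{>k}-L)_+}{\ell n}\right)^{\ell}.
\tag{2}
$$

*Proof.* A step replaces at most $\ell$ components by at most $\ell$ components. Each component contributes between $0$ and $k$ to either statistic, which gives the bound $\ell k$.

A component of size $k$ can be destroyed only if it contains a sampled vertex. The expected number of sampled vertices in such components is $\ell N_k/n$. This gives the first inequality.

For the second, call a component *large* if its size exceeds $k$. Joining components never increases $\Psi_k$, and joining two large ones decreases it by $k$. So we may assume that $r=N_{>k}-L>0$, and it suffices to show that two large components are joined with probability at least $(r/(\ell n))^\ell$.

Fix a largest component $C_1$. It is large, and the other large components contain exactly $r$ vertices in total.

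* If one of them has at least $r/\ell$ vertices, then so does $C_1$, and the merging property gives the claim.
* Otherwise, any $\ell-1$ of them miss at least $r/\ell$ of these $r$ vertices. Reveal $v_1,\dots,v_\ell$ in turn. With probability at least $(r/(\ell n))^\ell$ they lie in $\ell$ distinct large components, and then the rule must join two of these. ∎

## 4. Proof of the theorem

### Step 1. Passing to a limit

Realise the processes for all $n$ on one probability space, for instance independently. Let $X$ be $N_k$ or $\Psi_k$. Then
$$M(m)=X(m)-X(0)-\sum_{i<m}DX(i)$$
is a martingale with increments bounded by $2\ell k$. For $T\in\mathbb N$, the Azuma–Hoeffding inequality and a union bound give
$$
\mathbb P\Big(\max_{m\le Tn}|M(m)|\ge n^{2/3}\Big)\le2Tn\exp\Big(-\frac{n^{1/3}}{8\ell^2k^2T}\Big),
$$
which is summable in $n$. By Borel–Cantelli, almost surely, for all $k$, both choices of $X$ and all $0\le a\le b$,
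$$
\frac{X(bn)-X(an)}n=\int_a^bDX(sn)\,ds+o(1)\qquad(n\to\infty).
\tag{3}
$$
Fix an outcome for which (3) holds, together with the countably many almost sure relations in (2) and (W). The rest of the argument is deterministic.

The functions $t\mapsto L(tn)/n$ and $t\mapsto N_{>k}(tn)/n$ are nondecreasing, and $N_k=N_{>k-1}-N_{>k}$. By Helly's theorem and diagonalisation, every subsequence of the integers $n$ has a further subsequence along which
$$
L(tn)/n\to\lambda(t),\qquad N_k(tn)/n\to\rho_k(t)\qquad\text{for all }t\ge0,\ k\in\mathbb N.
$$
We work along such a subsequence. We will show that $(\rho_k)$ solves (1), that $\lambda=\rho_\infty$, and that this function is continuous.

The $\rho_k$ are nonnegative and satisfy the initial conditions, and $\rho_k$ is $\ell k$-Lipschitz. Put $\rho_{>k}=1-\sum_{j\le k}\rho_j$, so that $\rho_{>k}\downarrow\rho_\infty$ as $k\to\infty$. The function $\lambda$ is nondecreasing. Since $L\le N_{>k}+k$ for every $k$,
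$$0\le\lambda\le\rho_\infty\le\rho_{>k}.$$

Now insert (2) into (3) and use dominated convergence. The first inequality gives $\rho_k(b)-\rho_k(a)\ge-\ell k\int_a^b\rho_k$. Hence the locally Lipschitz function $e^{\ell kt}\rho_k(t)$ has nonnegative derivative almost everywhere, and so
$$
\rho_k(t-h)\le e^{\ell kh}\rho_k(t)\qquad(0\le h\le t).
\tag{4}
$$
Since $0\le\Psi_k\le n$, the second inequality gives
$$
k\int_0^t\big(\rho_{>k}(s)-\lambda(s)\big)^\ell\,ds\le\ell^\ell\qquad(t\ge0).
\tag{5}
$$

### Step 2. The giant has size $\rho_\infty$, and this is continuous

Fix $t>0$ and let $J=\rho_\infty(t)-\lambda(t-)\ge0$, where $\lambda(t-)$ is the left limit. We show that $J=0$.

For each fixed $u>0$, inequality (4) gives, as $k\to\infty$,
$$
\sum_{j\le k}\rho_j(t-u/k)\le\sum_{j\le k}e^{\ell uj/k}\rho_j(t)\longrightarrow\sum_{j\in\mathbb N}\rho_j(t)=1-\rho_\infty(t).
$$
The limit holds by dominated convergence, because the $j$th term tends to $\rho_j(t)$ and is at most $e^{\ell u}\rho_j(t)$. Since also $\lambda(t-u/k)\le\lambda(t-)$, we obtain
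$$
\liminf_{k\to\infty}\big(\rho_{>k}(t-u/k)-\lambda(t-u/k)\big)\ge J\qquad\text{for every }u>0.
$$
Substitute $s=t-u/k$ in (5) and apply Fatou's lemma:
$$
\ell^\ell\ge\liminf_{k\to\infty}\int_0^{kt}\big(\rho_{>k}(t-u/k)-\lambda(t-u/k)\big)^\ell\,du\ge\int_0^\infty J^\ell\,du.
$$
Therefore $J=0$, and so
$$\rho_\infty(t)=\lambda(t-)\le\lambda(t)\le\rho_\infty(t).$$
As $\lambda(0)=\rho_\infty(0)=0$, this shows that $\lambda=\rho_\infty$ everywhere and that this function is left-continuous.

It is also right-continuous. Indeed, by monotonicity and the continuity of $\rho_{>k}$, we have $\rho_\infty(t)\le\rho_\infty(t+)\le\rho_{>k}(t)$ for all $t\ge0$ and all $k$, and we may let $k\to\infty$.

### Step 3. The limit solves the equations

For $\mathbf c\in\overline{\mathbb N}^{\,\ell}$ put $w_t(\mathbf c)=\prod_j\rho_{c_j}(t)$. Then $w_t$ is a probability distribution, and the right-hand side of the $k$th equation in (1) is
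$$f_k(t)=\sum_{\mathbf c}w_t(\mathbf c)\,d_k(\mathbf c).$$
Fix $k$ and $t$. We claim that $DN_k(tn)\to f_k(t)$.

Choose a largest component of $G_{\lfloor tn\rfloor}$ and give its vertices *type* $\infty$. The type of any other vertex is the size of its component. For each $c\in\overline{\mathbb N}$, the proportion of vertices of type $c$ tends to $\rho_c(t)$. For $c=\infty$ this is Step 2, and for finite $c$ the proportion is within $c/n$ of $N_c(tn)/n$.

Condition on $\mathcal F_{\lfloor tn\rfloor}$. Let $p_n(\mathbf c)$ be the probability that the next sample has type vector $\mathbf c$. Let $\delta_n(\mathbf c)$ be the expected change in $N_k$ given this event, or $0$ if $p_n(\mathbf c)=0$. Then
$$DN_k(tn)=\sum_{\mathbf c}p_n(\mathbf c)\,\delta_n(\mathbf c),\qquad|\delta_n(\mathbf c)|\le\ell k.$$
The sampled vertices are independent, so $p_n\to w_t$ pointwise. By Scheffé's lemma, $\|p_n-w_t\|_1\to0$.

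Suppose that $w_t(\mathbf c)>0$, and let $S$ be the maximum of $k$ and the finite entries of $\mathbf c$. If some entry is $\infty$, then $\rho_\infty(t)>0$, so $L(tn)>\max(S,g(S))$ for large $n$. Thus, for large $n$, property (W) applies to every sample of type $\mathbf c$, unless two of its vertices share a component of size at most $S$. This exception has probability at most $\ell^2S/n=o(p_n(\mathbf c))$. Hence
$$
\delta_n(\mathbf c)\to d_k(\mathbf c),\quad\text{and so}\quad|d_k(\mathbf c)|\le\ell k,\qquad\text{whenever }w_t(\mathbf c)>0.
\tag{6}
$$
The claim now follows by dominated convergence:
$$
|DN_k(tn)-f_k(t)|\le\ell k\,\|p_n-w_t\|_1+\sum_{\mathbf c}w_t(\mathbf c)\,|\delta_n(\mathbf c)-d_k(\mathbf c)|\longrightarrow0.
$$

Since $|DN_k|\le\ell k$, we may pass to the limit in (3), which gives
$$\rho_k(t)-\rho_k(0)=\int_0^tf_k(s)\,ds.$$
Every $\rho_c$ is continuous, including $\rho_\infty$ by Step 2. So $t\mapsto w_t$ is continuous pointwise, and hence in $\|\cdot\|_1$ by Scheffé's lemma. By (6), $|f_k(s)-f_k(t)|\le\ell k\|w_s-w_t\|_1$, so $f_k$ is continuous. Therefore $\rho_k'=f_k$ at every point, and $(\rho_k)$ solves (1).

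### Step 4. Conclusion

By uniqueness, $\rho_k=\hat\rho_k$ for all $k$. By Step 2, $\hat\rho_\infty=\lambda$ is continuous and nondecreasing. The limits do not depend on the subsequence, so along the full sequence
$$N_k(tn)/n\to\hat\rho_k(t),\qquad L(tn)/n\to\hat\rho_\infty(t)\qquad\text{for all }k\text{ and }t.$$
This holds for almost every outcome, and therefore in probability. ∎

## 5. Remarks

**Existence, and uniqueness on an interval.** Uniqueness was used only in Step 4. Steps 1–3 therefore show that (1) has a solution for every merging, well-behaved rule. If the solution is unique only on $[0,t^*]$ or $[0,t^*)$, then Step 4 gives the conclusions on that interval. These are Remarks 2 and 3 of [8].

**Variants of the model.** In [8] the conditional law of the sample may be at total variation distance $o(1)$ from uniform, uniformly for $m=O(n)$. This covers sampling distinct vertices, or edges not yet present. For fixed $k$, such a change adds an error $o(1)$ to (2), to $p_n(\mathbf c)$ and to the probability of the exception in Step 3. These errors vanish as $n\to\infty$, before $k\to\infty$, so the proof is unchanged.

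One may also require only that an edge be added with conditional probability at least a constant $q>0$ when the sample meets $\ell$ distinct components. This replaces $\ell^\ell$ by $\ell^\ell/q$ in (5), and Step 2 needs only that this constant is finite.

**Scope.** The argument is qualitative and does not give the explicit bounds of [6]. Like [8], it does not decide whether (1) has a unique solution for the product rule.

## References

1. M. Escobedo, S. Mischler and B. Perthame, Gelation in coagulation and fragmentation models, *Comm. Math. Phys.* 231 (2002), 157–188.
2. N. Fournier and P. Laurençot, Marcus–Lushnikov processes, Smoluchowski's and Flory's models, *Stochastic Process. Appl.* 119 (2009), 167–189. arXiv:0706.2057.
3. M. Kang and O. Riordan, Counting subgraphs in bounded-size Achlioptas processes, arXiv:2605.09466 (2026).
4. A. Klenke, *Probability Theory: A Comprehensive Course*, 2nd ed., Springer, 2014.
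5. J. R. Norris, Smoluchowski's coagulation equation: uniqueness, nonuniqueness and a hydrodynamic limit for the stochastic coalescent, *Ann. Appl. Probab.* 9 (1999), 78–109.
6. O. Riordan and L. Warnke, Achlioptas process phase transitions are continuous, *Ann. Appl. Probab.* 22 (2012), 1450–1464. arXiv:1102.5306.
7. O. Riordan and L. Warnke, The evolution of subcritical Achlioptas processes, *Random Structures Algorithms* 47 (2015), 174–203. arXiv:1204.5068.
8. O. Riordan and L. Warnke, Convergence of Achlioptas processes via differential equations with unique solutions, *Combin. Probab. Comput.* 25 (2016), 154–171. arXiv:1111.6179.
9. J. Spencer and N. Wormald, Birth control for giants, *Combinatorica* 27 (2007), 587–628.
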